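\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}

\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\HH{{\mathbb H}}
\def\G{{\mathcal G}}
\def\one{{\mathbf 1}}
\newcommand{\U}{\textbf{(U)}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Sharp conditions for Gabor phase retrieval\\ from lattice measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K\subseteq\R^d$ be a measurable set which is bounded or, more generally, lies in a pointed cone. We characterize the lattices $\Lambda\subseteq\R^{2d}$ on which the modulus of the Gabor transform determines every function supported in $K$ up to a global phase. The criterion is a packing condition that involves only the frequency coordinates of $\Lambda$. Almost every lattice, however sparse, satisfies it for all $K$ at once. In dimension one we also replace the support assumption by a decay assumption, and find that a suitable lattice exists exactly when the decay beats every double exponential along a sequence. Moreover, density greater than one is exactly what is needed in addition to identify such supported functions among all of $L^2(\R)$. Finally, we treat nonuniform sampling and classify the rectangular lattices that give uniqueness in Gaussian shift-invariant spaces.
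\end{abstract}

\section{Introduction}

In a phase retrieval problem, a signal has to be recovered from the moduli of linear measurements. In ptychography and audio processing these measurements are samples of the Gabor transform
$$
\G f(x,\omega)=\int_{\R^d}f(t)\varphi(t-x)e^{-2\pi i t\cdot\omega}\,dt,\qquad \varphi(t)=e^{-\pi|t|^2}.
$$
The sampling points typically form a lattice $\Lambda=A\Z^{2d}$, $A\in\mathrm{GL}_{2d}(\R)$, of density $D(\Lambda)=|\det A|^{-1}$. We call $x$ the time coordinate and $\omega$ the frequency coordinate. We write $f\sim h$ if $f$ and $h$ differ by a unimodular constant factor, and we regard $L^p(K)$ as the space of all $f\in L^p(\R^d)$ that vanish outside $K$. The following terminology is that of Grohs and Liehr \cite{GL}.

\begin{definition}
Let $\mathcal C$ be a class of functions on $\R^d$ and $X\subseteq\R^{2d}$. The pair $(\mathcal C,X)$ satisfies condition \U{} if $f\sim h$ whenever $f,h\in\mathcal C$ and $|\G f|=|\G h|$ on $X$.
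\end{definition}

\subsection{Previous work}

No lattice satisfies \U{} with $\mathcal C=L^2(\R)$ \cite{AW,GLbar}. Irregular sets of finite density \cite{GLR}, and even uniformly discrete sets \cite{DGLT}, can do so. For lattices the class must therefore be restricted. The results closest to ours are the following.

\begin{enumerate}
\item Grohs and Liehr \cite{GL} proved \U{} for $L^4[-\frac c2,\frac c2]$ and the lattice $\frac1b\Z\times\frac1{2c}\Z$, for every $b>0$. Wellershoff extended this to $L^p$ \cite{Wp} and showed that two columns of samples suffice in $L^2$ \cite{Wtwo}.

\item For compact $K\subseteq\R^d$, Grohs, Liehr and Shafkulovska \cite{GLS} proved \U{} for $L^2(K)$ and products $A\times B$, where $A$ is a lattice and the exponentials with frequencies in $B$ are complete in $L^2(K-K)$.\footnote{The arXiv version of \cite{GLS} gives $B=\operatorname{diam}(K)^{-1}\Z^d$ as an example. The completeness hypothesis requires half this step, and Corollary \ref{cor:interval} shows that the factor two is needed.} With an irregular $B$ they treat all compact sets at once.

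\item Liehr \cite{Liehr} proved \U{} for $L^2[0,\infty)$ and $\Z\times\tilde\Z$, where $\tilde\Z$ is a suitable perturbation of the integers.

\item On suitable dense lattices, the Gaussian \cite{ABW} and functions whose Bargmann transform is of exponential type \cite{Wdense} are determined among all functions in $L^2(\R)$. These functions are real analytic, so no nonzero compactly supported function is among them.

\item Let $V^p_\beta(\varphi)=\{\sum_k c_k\varphi(\cdot-\beta k): c\in\ell^p(\Z)\}$. The second main theorem of \cite{GL} gives \U{} for $V^1_\beta(\varphi)$ and $a\Z\times\Z$ if $\beta$ is irrational and $a<\beta/2$.
\end{enumerate}

The lattices in the first two items are products, and their frequency step shrinks as the support grows. To our knowledge, no single lattice was known to work for all compactly supported functions.

\subsection{Contributions}

A set $K\subseteq\R^d$ is \emph{pointed} if there are $\theta_0\in\R^d$ and $b\ge0$ with $\theta_0\cdot t\ge|t|-b$ for all $t\in K$. Bounded sets, half-lines and orthants are pointed. To a lattice $\Lambda\subseteq\R^{2d}$ we attach the discrete group
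$$
\Gamma(\Lambda)=\{\gamma\in\R^d:\ \gamma\cdot\omega\in\Z\ \text{ for all }(x,\omega)\in\Lambda\}.
$$
Our main result covers every lattice and every pointed set.

\begin{theorem}\label{thm:main}
Let $\Lambda\subseteq\R^{2d}$ be a lattice, let $K\subseteq\R^d$ be measurable and pointed, and let $1\le p\le\infty$. Then $(L^p(K),\Lambda)$ satisfies \U{} if and only if
\begin{equation}\label{eq:pack}
\big|K\cap(K+\tfrac12\gamma)\big|=0\qquad\text{for all }\gamma\in\Gamma(\Lambda)\setminus\{0\}.
\end{equation}
\end{theorem}
\begin{proof}
See Section \ref{sec:support}.
\end{proof}

If $\Gamma(A\Z^{2d})\ne\{0\}$, then the first $d$ rows of $A^{-T}$ annihilate a nonzero integer vector. Hence for almost every $A$, condition \eqref{eq:pack} holds for all $K$.

From now on let $d=1$. If $X\subseteq\R^2$ is not contained in a horizontal line, the differences of its frequency coordinates generate either a group $\delta\Z$ with $\delta>0$ or a dense subgroup of $\R$. We put $\delta(X)=\delta$ in the first case and $\delta(X)=0$ in the second, and we agree that $\infty\cdot0=0$. A lattice has $\delta(\Lambda)=0$ exactly when it contains no nonzero vector on the time axis. In that case $\Gamma(\Lambda)=\{0\}$, and otherwise $\Gamma(\Lambda)=\delta(\Lambda)^{-1}\Z$. Theorem \ref{thm:main} thus gives

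\begin{corollary}\label{cor:interval}
Let $I\neq\R$ be an interval. Then $(L^p(I),\Lambda)$ satisfies \U{} if and only if $2|I|\,\delta(\Lambda)\le1$.
\end{corollary}

The theorem of Grohs and Liehr is the equality case for rectangular lattices. On the other hand, if $a\Z^2$ is rotated by an angle with irrational tangent, then it determines all functions supported in a given half-line, for every $a>0$.

We next ask how far the support assumption can be relaxed. For an arbitrary function $M:(0,\infty)\to[1,\infty)$ let
$$
\mathcal D_M=\big\{f\in L^2(\R):\ \|f\|_{L^2(-\infty,-T)}=O(e^{-M(T)})\text{ as }T\to\infty\big\}.
$$

\begin{theorem}\label{thm:decay}
\begin{enumerate}
\item A lattice $\Lambda$ such that $(\mathcal D_M,\Lambda)$ satisfies \U{} exists if and only if
\begin{equation}\label{eq:decay}
\limsup_{T\to\infty}T^{-1}\log M(T)=\infty .
\end{equation}
In this case any given lattice, rotated by an angle from a suitable dense $G_\delta$ set, has this property.
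\item If $\limsup_{T\to\infty}T^{-2}\log M(T)=\infty$, then $(\mathcal D_M,\Lambda)$ satisfies \U{} if and only if $\delta(\Lambda)=0$.
\end{enumerate}
\end{theorem}
\begin{proof}
See Section \ref{sec:decay}.
\end{proof}

Condition \U{} presupposes that both functions belong to the class. The next theorem assumes nothing about the second function.

\begin{theorem}\label{thm:all}
Let $I\ne\R$ be an interval of positive length and $\Lambda$ a lattice. The following are equivalent.
\begin{enumerate}
\item If $f\in L^2(I)$, $h\in L^2(\R)$ and $|\G f|=|\G h|$ on $\Lambda$, then $f\sim h$.
\item $2|I|\,\delta(\Lambda)\le1$ and $D(\Lambda)>1$.
\end{enumerate}
\end{theorem}
\begin{proof}
See Section \ref{sec:all}.
\end{proof}

Theorem \ref{thm:pattern} below is a M\"untz-type criterion for arbitrary sampling sets. It has the following consequences.

\begin{theorem}\label{thm:irregular}
The pair $(L^p[0,\infty),X)$ satisfies \U{}
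\begin{enumerate}
\item if $X=\Lambda\cap((-\infty,0)\times J)$, where $\Lambda$ is a lattice with $\delta(\Lambda)=0$ and $J$ is any nonempty open interval;
\item almost surely, if $X$ is a homogeneous Poisson process of any positive intensity.
\end{enumerate}
\end{theorem}
\begin{proof}
See Section \ref{sec:nonuniform}.
\end{proof}

Finally, the admissible time step in the second main theorem of \cite{GL} can be doubled, and this is optimal.

\begin{theorem}\label{thm:si}
Let $a,b,\beta>0$ and $1\le p<\infty$. Then $(V^p_\beta(\varphi),a\Z\times b\Z)$ satisfies \U{} if and only if $a\le\beta$ and $b\beta\notin\Q$. In this case the subset $\{0,a\}\times b\Z$ already suffices.
\end{theorem}
\begin{proof}
See Section \ref{sec:si}.
\end{proof}

\section{Preliminaries}

Section \ref{sec:laplace} contains the notation and the lemmas needed for Theorems \ref{thm:main} and \ref{thm:decay}. Section \ref{sec:fock} is used only for Theorem \ref{thm:all}, and Section \ref{sec:halfplane} only for nonuniform sampling.

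\subsection{Laplace transforms}\label{sec:laplace}

For $f\in L^p(\R^d)$ the function $f\varphi$ is integrable against every exponential. Hence
$$
Lf(z)=\int_{\R^d}f(t)\varphi(t)e^{-2\pi t\cdot z}\,dt
$$
is entire, and $\G f(x,\omega)=\varphi(x)\,Lf(-x+i\omega)$. For $X\subseteq\R^2$ we write $X^\sharp=\{-x+i\omega:(x,\omega)\in X\}$. We put $\HH=\{z\in\C:\re z>0\}$.

\begin{lemma}\label{lem:pw}
A function $f\in L^p(\R)$ vanishes on $(-\infty,c)$ if and only if $e^{2\pi cz}Lf(z)$ is bounded on $\HH$.
\end{lemma}
\begin{proof}
Necessity is clear. Conversely, the entire function $e^{2\pi cz}L(f\one_{(-\infty,c)})(z)$ is bounded outside $\HH$. On $\HH$ it is the difference of two bounded functions. It is therefore constant, and the constant is zero by the Riemann--Lebesgue lemma.
\end{proof}

Given $f,h\in L^p(\R^d)$ and $\lambda=(x,\omega)\in\R^{2d}$, we define
\begin{align*}
\kappa(s,t)&=\varphi(s)\varphi(t)\big(f(s)\overline{f(t)}-h(s)\overline{h(t)}\big),\\
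\chi_\lambda(s,t)&=\exp\big(2\pi x\cdot(s+t)-2\pi i\,\omega\cdot(s-t)\big),\\
S(\lambda)&=\iint\kappa\,\chi_\lambda\,ds\,dt=\varphi(x)^{-2}\big(|\G f(\lambda)|^2-|\G h(\lambda)|^2\big).
\end{align*}
Note that $\chi_{\lambda+\lambda'}=\chi_\lambda\chi_{\lambda'}$, that $S$ extends to an entire function, and that $\kappa=0$ a.e.\ if and only if $f\sim h$.

\begin{lemma}\label{lem:kernel}
\begin{enumerate}
\item Let $\lambda_0=(x_0,\omega_0)$ and $\theta\in\R^d$. If $\iint_{\theta\cdot(s+t)>r}\kappa\chi_{\lambda_0}=0$ for all $r\in\R$, then $S(x_0+y\theta,\omega_0)=0$ for all $y\in\R$.
\item If $S(\cdot,\omega)\equiv0$ for every frequency coordinate $\omega$ of a lattice $\Lambda$, then
\begin{equation}\label{eq:period}
\sum_{\gamma\in\Gamma(\Lambda)}\kappa(s+\tfrac12\gamma,\,t-\tfrac12\gamma)=0\qquad\text{a.e.}
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
In the first statement, the image of the measure $\kappa\chi_{\lambda_0}\,ds\,dt$ under $(s,t)\mapsto\theta\cdot(s+t)$ is zero. Integrating $u\mapsto e^{2\pi yu}$ against it gives the claim.

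For the second, analytic continuation to $x=-i\xi$ gives $\hat\kappa(\xi+\omega,\xi-\omega)=0$ for all $\xi\in\R^d$ and all frequency coordinates $\omega$. So $\hat\kappa$ vanishes on the closure $G$ of the group formed by these points. The annihilator of $G$ is $G^\perp=\{(\frac12\gamma,-\frac12\gamma):\gamma\in\Gamma(\Lambda)\}$. By duality, $\hat\kappa|_G$ is the Fourier transform of the left side of \eqref{eq:period}, viewed as an integrable function on $\R^{2d}/G^\perp$. This function therefore vanishes.
\end{proof}

\subsection{Fock spaces}\label{sec:fock}

We use the following case of the sampling theorem of Seip and Wallst\'en \cite{SW}; see also \cite[Chapter 4]{Zhu}.

\begin{theorem}\label{thm:sw}
Let $\Lambda\subseteq\C$ be a lattice and $0<\alpha<\pi D(\Lambda)$. There is a constant $C$ such that
$$
\sup_{w\in\C}|F(w)|e^{-\alpha|w|^2/2}\le C\sup_{w\in\Lambda}|F(w)|e^{-\alpha|w|^2/2}
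$$
for every entire function $F$ for which the left side is finite.
\end{theorem}

The same constant serves for all translates of $\Lambda$, since $F\mapsto F(w-a)e^{\alpha\bar aw-\alpha|a|^2/2}$ translates the weighted modulus.

We need two more standard facts. The modified Weierstrass function $\sigma$ of a lattice $\Lambda$ is entire, has simple zeros exactly on $\Lambda$, and satisfies $|\sigma(z)|\le Ce^{\pi D(\Lambda)|z|^2/2}$ \cite{Per}. Every entire $F$ with $F e^{-\pi|z|^2/2}\in L^2(\C)$ satisfies $|F(z)|e^{-\pi|z|^2/2}=|\G g(\re z,-\im z)|$ for some $g\in L^2(\R)$ \cite[Section 3.4]{Gro}.

\subsection{Bounded functions in a half-plane}\label{sec:halfplane}

Let $F\not\equiv0$ be bounded and holomorphic on $\HH$. We recall two classical theorems \cite[Chapters 6 and 7]{Boas}. First, $F=e^{-\tau z}BV$ with $\tau=\tau(F)\ge0$. Here $B$ is the Blaschke product over the zeros $\zeta$ of $F$, which satisfy $\sum\re\zeta/(1+|\zeta|^2)<\infty$, and
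$$
\log|V(z)|=\mathrm{const}-\int_\R\re\frac1{z-it}\,d\mu(t),\qquad\mu\ge0,\quad\int_\R\frac{d\mu(t)}{1+t^2}<\infty.
$$
Second, by the Ahlfors--Heins theorem,
\begin{equation}\label{eq:ah}
\lim_{r\to\infty}r^{-1}\log|F(re^{i\vartheta})|=-\tau(F)\cos\vartheta\qquad\text{for a.e. }\vartheta\in(-\tfrac\pi2,\tfrac\pi2).
\end{equation}
Thus $\tau(F)$ is the largest $\tau$ for which $e^{\tau z}F$ is bounded on $\HH$.

We also use the following estimate, which goes back to \cite{MF}. For $\zeta_1,\dots,\zeta_N\in\C$ and an absolute constant $C$,
\begin{equation}\label{eq:weak}
\Big|\Big\{x\in\R:\Big|\sum_{k=1}^N\frac1{x-\zeta_k}\Big|>\eps\Big\}\Big|\le\frac{CN}\eps .
\end{equation}
Indeed, the imaginary part of the sum has $L^1$-norm at most $\pi N$. The real part is the Hilbert transform of a measure of mass $\pi N$, to which the weak type $(1,1)$ inequality applies.

\begin{lemma}\label{lem:logder}
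Let $F$ be as above, $\rho\ge1$ and $\eps>0$. Call an integer $n>\rho$ \emph{bad} if the inequality $|F'/F+\tau(F)|\le\eps$ fails somewhere on the disc $|z-n|\le\rho$. Then $\sum_{n\text{ bad}}1/n<\infty$.
\end{lemma}
\begin{proof}
Let $R$ run through large powers of two, let $R\le n<2R$, and let $|z-n|\le\rho$. Implied constants may depend on $\rho$ and $\eps$. We have
$$
\frac{F'}F(z)+\tau(F)=\int_\R\frac{d\mu(t)}{(z-it)^2}+\sum_\zeta\Big(\frac1{z-\zeta}-\frac1{z+\bar\zeta}\Big).
$$
Let $Z_R$ consist of the zeros with $R/2\le\re\zeta\le4R$ and $|\im\zeta|\le R$, counted with multiplicity, and let $N_R=\#Z_R$. The Blaschke condition gives $\sum_RN_R/R<\infty$.

For $\zeta\notin Z_R$ we have $|z+\bar\zeta|\ge|z-\zeta|\gtrsim R+|\zeta|$. These zeros therefore contribute $O(\sum\re\zeta/(R^2+|\zeta|^2))$. This bound and the integral tend to zero as $R\to\infty$ by dominated convergence. The terms $1/(z+\bar\zeta)$ with $\zeta\in Z_R$ contribute at most $N_R/R\to0$. Hence, for large $R$ and bad $n$, the function
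$$
\Phi(z)=\sum_{\zeta\in Z_R}\frac1{z-\zeta}
$$
exceeds $\eps/2$ in modulus somewhere on the disc. It suffices to show that this happens for only $O(N_R)$ values of $n$.

Discard the $O(N_R)$ integers within distance $2\rho$ of $Z_R$. For the others, $|\Phi'|\le4\psi(n)$ on the disc, where $\psi(n)=\sum_{\zeta\in Z_R}|n-\zeta|^{-2}$, and the sum of $\psi(n)$ over these $n$ is $O(N_R)$. So after discarding $O(N_R)$ further integers, $\Phi$ oscillates by at most $\eps/4$ on each disc. Every remaining bad $n$ then has $|\Phi|>\eps/4$ on $[n,n+1]$. By \eqref{eq:weak} there are only $O(N_R)$ of them.
\end{proof}

\section{Main results}

We first prove Theorems \ref{thm:main} and \ref{thm:decay}, which rest on the same argument. Sections \ref{sec:all} to \ref{sec:si} treat the remaining results.

\subsection{Functions with pointed support}\label{sec:support}

The proofs in \cite{GL,GLS} first interpolate in frequency, which requires a small frequency step. We interpolate in time instead, along lattice vectors that are long and almost horizontal. The approximation of a step function by $\exp(-e^{-qu})$ comes from Phragm\'en's inversion formula for the Laplace transform; see \cite[Section VI.5]{Yos}.

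\begin{proposition}\label{prop:fill}
Let $K\subseteq\R^d$ be pointed, let $f,h\in L^p(K)$, and suppose that $|\G f|=|\G h|$ on a lattice $\Lambda$. Then $S(\cdot,\omega_0)\equiv0$ for every $\lambda_0=(x_0,\omega_0)\in\Lambda$.
\end{proposition}
\begin{proof}
Fix $r\in\R$ and a nonzero $\theta$ with $|\theta-2\theta_0|<1$. Then $\theta\cdot t\ge|t|-2b$ on $K$. Thus $\ell(s,t)=\theta\cdot(s+t)$ satisfies
$$
|s|+|t|\le\ell(s,t)+4b\qquad\text{on }K\times K.
$$
By Dirichlet's approximation theorem there are integers $q_n\to\infty$ and vectors $\eps_n\to0$ such that $\lambda_n=(-q_n\theta,0)+\eps_n\in\Lambda$. Put
$$
w_n=e^{2\pi q_nr}\chi_{\lambda_n}=\exp\big(-2\pi q_n(\ell-r)+\psi_n\big),
$$
where $\psi_n$ is the exponent of $\chi_{\eps_n}$. On $K\times K$ we have $|\psi_n|\le4\pi|\eps_n|(\ell+4b)$. For large $n$, the following therefore holds on $K\times K$.
\begin{itemize}
\item Where $\ell\le r+1$, we have $|\psi_n|\le\pi/4$. So $|\arg w_n|\le\pi/4$, and $w_n$ is bounded there because $\ell\ge-4b$.
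\item Where $\ell>r+1$, the quotient $(\ell+4b)/(\ell-r)$ is bounded. So $|w_n|\le1$.
\end{itemize}
In particular, the exponential series of $e^{-w_n}$ converges uniformly on $K\times K$, outside of which $\kappa$ vanishes. Since $S=0$ on $\Lambda$,
$$
\iint\kappa\,\chi_{\lambda_0}\,e^{-w_n}=\sum_{k=0}^\infty\frac{(-1)^ke^{2\pi q_nrk}}{k!}\,S(\lambda_0+k\lambda_n)=0.
$$
Moreover, $|e^{-w_n}|\le e$ on $K\times K$. As $n\to\infty$, $e^{-w_n}$ tends to $1$ where $\ell>r$ and to $0$ where $\ell<r$. Dominated convergence yields $\iint_{\ell>r}\kappa\chi_{\lambda_0}=0$.

Since $r$ was arbitrary, Lemma \ref{lem:kernel} gives $S(x_0+\theta,\omega_0)=0$. This holds for an open set of $\theta$, and $S$ is analytic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume \eqref{eq:pack}, and let $f,h\in L^p(K)$ satisfy $|\G f|=|\G h|$ on $\Lambda$. Proposition \ref{prop:fill} and Lemma \ref{lem:kernel} give \eqref{eq:period}. For almost every $s\in K$, none of the points $s+\frac12\gamma$ with $\gamma\in\Gamma(\Lambda)\setminus\{0\}$ belongs to $K$. For such $s$ the sum in \eqref{eq:period} reduces to $\kappa(s,t)$. Hence $\kappa=0$ a.e.\ and $f\sim h$.

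For the converse we adapt the counterexamples of Alaifari and Wellershoff \cite{AW}. If \eqref{eq:pack} fails for $\gamma$, choose $E\subseteq K$ of positive measure and diameter less than $|\gamma|/2$ with $E+\frac12\gamma\subseteq K$. The functions
$$
f_\pm=(\one_E\pm i\,\one_{E+\gamma/2})/\varphi\in L^p(K)
$$
satisfy $f_+\not\sim f_-$ and
$$
Lf_\pm(z)=(1\pm ie^{-\pi\gamma\cdot z})\int_Ee^{-2\pi t\cdot z}\,dt.
$$
If $z=-x+i\omega$ with $(x,\omega)\in\Lambda$, then $e^{-\pi\gamma\cdot z}$ is real. So $|\G f_+|=|\G f_-|$ on $\Lambda$.
\end{proof}

\subsection{Rapidly decaying functions}\label{sec:decay}

The preceding argument tolerates a small tail if the exponential series is truncated.

\begin{proposition}\label{prop:decay}
Let $\Lambda\subseteq\R^2$ be a lattice with $\delta(\Lambda)=0$. Suppose that there are $T_n\to\infty$ and nonzero vectors $\lambda_n=(-q_n,\omega_n)\in\Lambda$ with $q_n\ge0$,
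$$
20|\omega_n|T_n\le1\qquad\text{and}\qquad\log M(T_n)\ge30\,q_nT_n .
$$
Then $(\mathcal D_M,\Lambda)$ satisfies \U.
\end{proposition}
\begin{proof}
Since $0\ne\omega_n\to0$ and $\Lambda$ is discrete, $q_n\to\infty$. Let $f,h\in\mathcal D_M$ with $S=0$ on $\Lambda$. Fix $\lambda_0=(x_0,\omega_0)\in\Lambda$ and $r\in\R$, and put
$$
w_n=e^{2\pi q_nr}\chi_{\lambda_n}=e^{-2\pi q_n(s+t-r)-2\pi i\omega_n(s-t)},\qquad k_n=\lceil e^{14q_nT_n}\rceil .
$$
Let $p_n(w)=\sum_{k=0}^{k_n}(-w)^k/k!$. Expanding $p_n$ shows that
\begin{equation}\label{eq:trunc}
\iint\kappa\,\chi_{\lambda_0}\,p_n(w_n)=0.
\end{equation}
We take $n$ large and split this integral along $E_n=[-T_n,\infty)^2$.

On $E_n$ we have $|w_n|\le e^{13q_nT_n}\le k_n/10$. Therefore
$$
|p_n(w_n)-e^{-w_n}|\le\sum_{k>k_n}(e/10)^k\to0 .
$$
If $(s,t)\in E_n$ and $s+t\le r$, then $|s-t|\le r+2T_n\le3T_n$, so $|\arg w_n|\le1$. If $s+t>r$, then $|w_n|\le1$. Hence $|e^{-w_n}|\le e$ on $E_n$. By dominated convergence, the integral over $E_n$ tends to $\iint_{s+t>r}\kappa\chi_{\lambda_0}$.

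Off $E_n$ we use $|p_n(w)|\le e\max(1,|w|)^{k_n}$. With $B_n=q_nk_n+|x_0|$ this gives
$$
|\chi_{\lambda_0}p_n(w_n)|\le e\cdot e^{2\pi B_n(|r|+|s|+|t|)}.
$$
By the Cauchy--Schwarz inequality, $\int_J|f|\varphi\,e^{2\pi B_n|s|}ds\le2e^{\pi B_n^2}\|f\|_{L^2(J)}$ for every interval $J$, and likewise for $h$. Off $E_n$, one of $s,t$ is less than $-T_n$. So the integral over the complement of $E_n$ is
$$
O\big(\exp(2\pi B_n|r|+2\pi B_n^2-M(T_n))\big)=O\big(\exp(e^{29q_nT_n}-e^{30q_nT_n})\big)\to0.
$$

Thus \eqref{eq:trunc} yields $\iint_{s+t>r}\kappa\chi_{\lambda_0}=0$ for all $r$ and all $\lambda_0\in\Lambda$. Since $\Gamma(\Lambda)=\{0\}$, the two parts of Lemma \ref{lem:kernel} give $\kappa=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:decay}]
We begin with the second statement. Necessity follows from Corollary \ref{cor:interval}, because $L^2[0,\infty)\subseteq\mathcal D_M$. For sufficiency, choose $T_n\to\infty$ with $T_n^{-2}\log M(T_n)\to\infty$. Minkowski's theorem gives nonzero $(-q_n,\omega_n)\in\Lambda$ with $20|\omega_n|T_n\le1$ and $0\le q_n\le20T_n/D(\Lambda)$. Proposition \ref{prop:decay} applies.

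Now assume \eqref{eq:decay}, and let $\Lambda_\vartheta$ be the rotation of a given lattice by the angle $\vartheta$. Let $O_n$ be the set of $\vartheta$ for which there are $T\ge n$ and $(-q,\omega)\in\Lambda_\vartheta$ with $q>0$, $20|\omega|T<1$ and $\log M(T)>30qT$. This set is open. By \eqref{eq:decay}, it contains the countable dense set $\Theta$ of angles for which $\Lambda_\vartheta$ has a nonzero vector on the time axis. So $\bigcap_nO_n\setminus\Theta$ is a dense $G_\delta$ set, and Proposition \ref{prop:decay} applies to each of its elements.

Finally, suppose that \eqref{eq:decay} fails, so that $M(T)\le e^{AT}$ for some $A>0$ and all large $T$. Let $\Lambda$ be any lattice. Minkowski's theorem, applied to the dual lattice, gives $(\xi,\eta)\ne0$ with $|\xi|\le1/A$ and $\xi x+\eta\omega\in\Z$ for all $(x,\omega)\in\Lambda$. Put $\zeta=(\eta-i\xi)/2$. Then $e^{-2\pi\zeta z}$ is nonconstant and real on $\Lambda^\sharp$.

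In the strip $|\im t|\le1/(2A)$, the function $g(t)=\exp(-\cosh2At)$ is bounded in modulus by $\exp(-\cos(1)\cosh(2A\re t))$. Hence
$$
f_\pm=(g\pm i\,g(\cdot-\zeta))/\varphi\in\mathcal D_M,
$$
and a shift of the contour gives $Lf_\pm(z)=(1\pm ie^{-2\pi\zeta z})L(g/\varphi)(z)$. So $|\G f_+|=|\G f_-|$ on $\Lambda$, while $f_+\not\sim f_-$.
\end{proof}

\subsection{Uniqueness among all square-integrable functions}\label{sec:all}

Samples on a dense lattice control the growth of an entire function of order two. This principle was applied to phase retrieval in \cite{ABW,GLR,Wdense}. We need a one-sided version.

\begin{lemma}\label{lem:support}
Let $X$ be a translate of a lattice of density $D>1$, and let $f,h\in L^2(\R)$ satisfy $|\G h|\le|\G f|$ on $X$. If $f$ vanishes on a half-line, then $h$ vanishes on the same half-line.
\end{lemma}
\begin{proof}
Translations and reflections preserve the assumption on $X$, so let the half-line be $(-\infty,0)$. Then
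$$
|Lh(z)|\le\|h\|_2\,e^{\pi(\re z)^2},\qquad|Lf(z)|\le\|f\|_2\,e^{\pi\min(\re z,0)^2}.
$$
Fix $\alpha\in(\pi,\pi D)$ and $z_0\in\HH$, and put $F(w)=Lh(z_0+w)e^{-\pi w^2/2}$. We have $\pi(\re w)^2-\frac\pi2\re(w^2)=\frac\pi2|w|^2$, so the first bound shows that $|F(w)|e^{-\alpha|w|^2/2}$ is bounded.

If $z_0+w\in X^\sharp$, the second bound gives $|Lh(z_0+w)|\le\|f\|_2e^{\pi(\re w)^2}$, and hence $|F(w)|\le\|f\|_2e^{\pi|w|^2/2}$. Theorem \ref{thm:sw} for $X^\sharp-z_0$ yields $|Lh(z_0)|=|F(0)|\le C\|f\|_2$, with $C$ independent of $z_0$. Now apply Lemma \ref{lem:pw}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Assume the second statement, and let $f,h$ be as in the first. Lemma \ref{lem:support} shows that $h\in L^2(I)$, and Corollary \ref{cor:interval} gives $f\sim h$. The same corollary shows that $2|I|\delta(\Lambda)\le1$ is necessary.

Suppose that $D(\Lambda)\le1$. Divide the function $\sigma$ of the reflected lattice by two of its linear factors. The quotient is $O((1+|z|)^{-2}e^{\pi|z|^2/2})$. By Section \ref{sec:fock}, there is therefore $g\in L^2(\R)$ such that $\G g$ vanishes at all points of $\Lambda$ except exactly two, $\lambda_1$ and $\lambda_2$.

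The two functionals $f\mapsto\G f(\lambda_j)$ are linearly independent on the infinite-dimensional space $L^2(I)$. So we can choose $f\in L^2(I)$ with $f\ne-g/2$ and $\G f(\lambda_j)=-\frac12\G g(\lambda_j)$ for $j=1,2$. Then $h=f+g$ satisfies $|\G h|=|\G f|$ on $\Lambda$. If $h\sim f$, evaluation at $\lambda_1$ forces $h=-f$, which we have excluded.
\end{proof}

\subsection{Nonuniform sampling}\label{sec:nonuniform}

In dimension one, only a small part of the lattice structure is needed. Noncollinear triples of sampling points were used in \cite{GLR}, where they fill the plane and shrink at a Gaussian rate. Here they have a fixed size and lie along a M\"untz sequence.

\begin{definition}
A finite set $\Delta\subseteq\R^2$ \emph{recurs} in $X\subseteq\R^2$ if there is $R>0$ such that the following holds for every $\eps>0$. The sum of $1/n$ diverges when taken over all $n\in\N$ for which some translate of $\Delta$ lies both within distance $R$ of $(-n,0)$ and in the $\eps$-neighborhood of $X$.
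\end{definition}

\begin{theorem}\label{thm:pattern}
Let $0<c\le\infty$ and $1\le p\le\infty$. If a finite noncollinear set $\Delta$ with $2c\,\delta(\Delta)\le1$ recurs in $X$, then $(L^p[0,c),X)$ satisfies \U.
\end{theorem}
\begin{proof}
We may assume that $0\in\Delta$. Take any finite family of nonzero bounded holomorphic functions on $\HH$. By Lemma \ref{lem:logder}, for each $j\in\N$ there is an integer $n_j>j$ which is admissible in the definition for $\eps=1/j$ and is not bad for any member of the family with $\rho=j$ and $\eps=1/j$. This yields points $z_{j,w}\in X^\sharp$, indexed by $w\in\Delta^\sharp$, with the following properties. Writing $z_j=z_{j,0}$, we have $z_{j,w}-z_j\to w$, and every $F$ in the family satisfies
\begin{equation}\label{eq:local}
F(z_j+u)/F(z_j)\to e^{-\tau(F)u}\qquad\text{locally uniformly in }u\in\C.
\end{equation}
In each case below, the family consists of the finitely many functions named there.

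Let $f,h\in L^p[0,c)$ satisfy $|\G f|=|\G h|$ on $X$. If $h=\alpha f$ with $f\ne0$, then $Lf(z_j)\ne0$ for large $j$, so $|\alpha|=1$. The same holds with $f$ and $h$ exchanged. It remains to rule out that $f$ and $h$ are linearly independent.

In that case put $P=L(f+h)$, $Q=iL(f-h)$ and $W=P/Q$. Since $|Lf|^2-|Lh|^2=-\im(P\overline Q)$, the function $W$ is real at all points of $X^\sharp$ where $Q\ne0$. By Lemma \ref{lem:pw}, every nontrivial linear combination $F$ of $P$ and $Q$ has $0\le\tau(F)<2\pi c$.

\emph{Case 1: $a=\tau(P-CQ)-\tau(Q)\ne0$ for some $C\in\C$.} Take $C=0$ if possible. By \eqref{eq:local},
\begin{equation}\label{eq:case1}
\frac{W(z_j+u)-C}{W(z_j)-C}\to e^{-au}.
\end{equation}
We claim that $C$ is real. If $C\ne0$, then $\tau(P)=\tau(Q)$, so $W(z_j+1)/W(z_j)\to1$. Comparing with \eqref{eq:case1} at $u=1$ gives $W(z_j)-C=o(|W(z_j)|)$. Hence $C$ is the limit of the real numbers $W(z_j)$.

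Now take $u=z_{j,w}-z_j$ in \eqref{eq:case1}. The left side is real, so $e^{-aw}$ is real for all $w\in\Delta^\sharp$. All frequency coordinates of $\Delta$ thus lie in $\frac\pi{|a|}\Z$. Since $|a|<2\pi c$, we obtain $2c\,\delta(\Delta)>1$, a contradiction.

\emph{Case 2: $\tau(P-CQ)=\tau(Q)=:\tau$ for all $C\in\C$.} The function $N=P'Q-PQ'=Q^2W'$ is nonzero and bounded on $\HH$. Cauchy's estimates for $e^{\tau z}P$ and $e^{\tau z}Q$ on $\re z\ge1$ show that $a=\tau(N)-2\tau\ge0$.

Suppose that $a>0$, and choose a ray $re^{i\vartheta}$ on which \eqref{eq:ah} holds for $Q$. On this ray $|W'|\le e^{-(a\cos\vartheta+o(1))r}$. So $W$ converges along the ray to some $C\in\C$, and $W-C$ obeys the same bound. Consequently $e^{(\tau+a/2)z}(P-CQ)$ is bounded on the ray. It is also bounded on the imaginary axis and is of exponential type in $\HH$. By the Phragm\'en--Lindel\"of theorem in the two sectors, it is bounded on $\HH$. This contradicts $\tau(P-CQ)=\tau$.

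Hence $a=0$, and \eqref{eq:local} for $N$ and $Q$ gives $W'(z_j+u)/W'(z_j)\to1$ locally uniformly. Integrating, we get
$$
\frac{W(z_{j,w})-W(z_j)}{W'(z_j)}\to w\qquad(w\in\Delta^\sharp).
$$
The numerators are real, so any two nonzero points of $\Delta^\sharp$ have a real quotient. This contradicts the noncollinearity of $\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:irregular}]
For the first statement we may assume that $J$ is bounded. Choose linearly independent $\lambda_1,\lambda_2\in\Lambda$ whose frequency coordinates have modulus less than $|J|/3$. Then $\Delta=\{0,\lambda_1,\lambda_2\}$ has $\delta(\Delta)=0$, since no nonzero lattice vector lies on the time axis. For the same reason the horizontal flow on $\R^2/\Lambda$ is minimal. So the lattice points with frequency in the middle third of $J$ have time coordinates with bounded gaps. Therefore $\Delta$ recurs in $X$.

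For the second statement let $\Delta=\{(0,0),(1,1),(0,\sqrt2)\}$ and fix $k\in\N$. For $n\in10\N$, the events that $(-n,0)+\Delta$ lies in the $\frac1k$-neighborhood of $X$ are independent and have the same positive probability. Almost surely they occur for a set of $n$ of positive density, for all $k$ simultaneously. Again $\Delta$ recurs in $X$.

In both cases Theorem \ref{thm:pattern} applies with $c=\infty$.
\end{proof}

\subsection{Shift-invariant spaces with Gaussian generator}\label{sec:si}

The passage from samples to vertical lines below is taken from \cite{GL}. Reflection in two parallel lines is used as in \cite{Liehr,Wentire}, and Jensen's formula was applied to these spaces in \cite{GRS}.

\begin{proof}[Proof of Theorem \ref{thm:si}]
For $f=\sum_kc_k\varphi(\cdot-\beta k)$, termwise integration gives
$$
|\G f(x,\omega)|=\tfrac1{\sqrt2}e^{-\pi(x^2+\omega^2)/2}|F(x-i\omega)|,\qquad F(z)=\sum_kc_ke^{-\pi\beta^2k^2/2}e^{\pi\beta kz}.
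$$
The entire function $F$ has period $2i/\beta$ and determines $f$. Since $c_k\to0$,
\begin{equation}\label{eq:small}
\sup_y|F(x+iy)|\le e^{\pi x^2/2}\sum_k|c_k|e^{-\pi(x-\beta k)^2/2}=o(e^{\pi x^2/2})\qquad(|x|\to\infty).
\end{equation}

Let $a\le\beta$ and $b\beta\notin\Q$. Let $H$ be associated with $h$ in the same way, and suppose that $|\G f|=|\G h|$ on $\{0,a\}\times b\Z$. As $b\Z+\frac2\beta\Z$ is dense, $|F|=|H|$ on the lines $\re z=0$ and $\re z=a$. We may thus assume that neither function is zero. The quotient $W=F/H$ satisfies
$$
W(z)\overline{W(-\bar z)}=1=W(z)\overline{W(2a-\bar z)},
$$
so it is elliptic with periods $2a$ and $2i/\beta$.

If $W$ is nonconstant, it has at least two zeros per period cell, counted with multiplicity, and these are zeros of $F$. Let $m(x)$ be the mean of $\log|F(x+iy)|$ over a period in $y$. Jensen's formula in the variable $e^{\pi\beta z}$ states that
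$$
m(x)+m(-x)-2m(0)=\pi\beta\sum_\zeta\max(x-|\re\zeta|,0)\qquad(x>0),
$$
where $\zeta$ runs through the zeros of $F$ modulo $2i/\beta$. For $x=2an$ with $n\in\N$, each progression $\zeta+2a\Z$ contributes $2an^2$ to the sum. The right side is therefore at least $\pi\beta x^2/a\ge\pi x^2$. But $m(x)+m(-x)-\pi x^2\to-\infty$ by \eqref{eq:small}. So $W$ is a constant, necessarily unimodular, and $f\sim h$.

It remains to give counterexamples. If $kb\beta\in\Z$ for some $k\in\N$, take $F_\pm=1\pm ie^{\pi\beta kz}$ as in \cite{AW}. These have equal moduli on $\R+ib\Z$.

If $a>\beta$, let $P$ and $Q$ be the sums of $e^{-\pi\beta ak^2/2}e^{\pi\beta kz}$ over even and odd $k$, respectively. The functions $F_\pm=P\pm iQ$ have coefficients of modulus $|c_k|=e^{-\pi\beta(a-\beta)k^2/2}$, so they come from two inequivalent elements of $V^1_\beta(\varphi)$. At $z=an+iy$ with $n\in\Z$, each of $P$ and $Q$ equals
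$$
e^{\pi\beta an^2/2}e^{i\pi\beta ny}\sum_je^{-\pi\beta aj^2/2}e^{i\pi\beta jy},
$$
with $j$ running through one parity class. The last sum is real. Hence $|F_+|=|F_-|$ on $a\Z+i\R$.
\end{proof}

\section{Concluding remarks}

We close with some consequences and with the questions that remain open.

\begin{enumerate}
\item Time-frequency shifts translate $K$ and preserve \eqref{eq:pack}, so Theorem \ref{thm:main} also holds for translates of lattices. Since $|\G f(x,\omega)|=|\G\hat f(\omega,-x)|$, every lattice in $\R^2$ without a nonzero vector on the frequency axis determines all $f\in L^2(\R)$ whose spectrum lies in a given half-line. In particular it works for all bandwidths at once. The fractional Fourier transform gives the other directions, as in \cite{GL}.

\item The divergence condition in Theorem \ref{thm:pattern} cannot be dropped. If $X$ lies in a horizontal strip and $\sum_{z\in X}(1+|z|)^{-1}<\infty$, then $\G f$ vanishes on $X$ for some nonzero $f\in L^2[0,c)$ \cite{LK}.

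\item Theorem \ref{thm:decay} identifies the decay classes for which some lattice works. Under \eqref{eq:decay} alone it does not say which lattices work, and we do not know whether all those with $\delta(\Lambda)=0$ do. We also have no characterization for supports that are not pointed, such as half-spaces in dimension $d\ge2$. All our results concern uniqueness, and none asserts stability.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{ABW} R. Alaifari, F. Bartolucci and M. Wellershoff. Uncovering the limits of uniqueness in sampled Gabor phase retrieval: a dense set of counterexamples in $L^2(\R)$. arXiv:2307.03940.

\bibitem{AW} R. Alaifari and M. Wellershoff. Phase retrieval from sampled Gabor transform magnitudes: counterexamples. \emph{J. Fourier Anal. Appl.} 28 (2022).

\bibitem{Boas} R. P. Boas. \emph{Entire Functions}. Academic Press, 1954.

\bibitem{DGLT} J. de Dios Pont, J. Greilhuber, L. Liehr and M. A. Taylor. Phase retrieval from a uniformly discrete point set. arXiv:2609.28341.

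\bibitem{Gro} K. Gr\"ochenig. \emph{Foundations of Time-Frequency Analysis}. Birkh\"auser, 2001.

\bibitem{GRS} K. Gr\"ochenig, J. L. Romero and J. St\"ockler. Sampling theorems for shift-invariant spaces, Gabor frames, and totally positive functions. \emph{Invent. Math.} 211 (2018), 1119--1148.

\bibitem{GL} P. Grohs and L. Liehr. Injectivity of Gabor phase retrieval from lattice measurements. \emph{Appl. Comput. Harmon. Anal.} 62 (2023), 173--193. arXiv:2008.07238.

\bibitem{GLbar} P. Grohs and L. Liehr. On foundational discretization barriers in STFT phase retrieval. \emph{J. Fourier Anal. Appl.} 28 (2022).

\bibitem{GLR} P. Grohs, L. Liehr and M. Rathmair. Phase retrieval in Fock space and perturbation of Liouville sets. \emph{Rev. Mat. Iberoam.} 41 (2025), 969--1008.

\bibitem{GLS} P. Grohs, L. Liehr and I. Shafkulovska. From completeness of discrete translates to phaseless sampling of the short-time Fourier transform. arXiv:2211.05687.

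\bibitem{Liehr} L. Liehr. Arithmetic progressions and holomorphic phase retrieval. \emph{Bull. Lond. Math. Soc.} 56 (2024), 3316--3330.

\bibitem{LK} W. A. J. Luxemburg and J. Korevaar. Entire functions and M\"untz--Sz\'asz type approximation. \emph{Trans. Amer. Math. Soc.} 157 (1971), 23--37.

\bibitem{MF} A. J. Macintyre and W. H. J. Fuchs. Inequalities for the logarithmic derivatives of a polynomial. \emph{J. London Math. Soc.} 15 (1940), 162--168.

\bibitem{Per} A. M. Perelomov. On the completeness of a system of coherent states. \emph{Theoret. Math. Phys.} 6 (1971), 156--164.

\bibitem{SW} K. Seip and R. Wallst\'en. Density theorems for sampling and interpolation in the Bargmann--Fock space II. \emph{J. Reine Angew. Math.} 429 (1992), 107--113.

\bibitem{Wp} M. Wellershoff. Injectivity of sampled Gabor phase retrieval in spaces with general integrability conditions. \emph{J. Math. Anal. Appl.} 530 (2024).

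\bibitem{Wtwo} M. Wellershoff. Sampling at twice the Nyquist rate in two frequency bins guarantees uniqueness in Gabor phase retrieval. arXiv:2206.03946.

\bibitem{Wentire} M. Wellershoff. Phase retrieval of entire functions and its implications for Gabor phase retrieval. \emph{J. Funct. Anal.} 286 (2024), 110403.

\bibitem{Wdense} M. Wellershoff. On a dense set of functions determined by sampled Gabor magnitude. arXiv:2507.14556.

\bibitem{Yos} K. Yosida. \emph{Functional Analysis}, 6th ed. Springer, 1980.

\bibitem{Zhu} K. Zhu. \emph{Analysis on Fock Spaces}. Springer, 2012.

\end{thebibliography}

\end{document}
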